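\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\eps}{\varepsilon}

\title{On the Integration of Two-Step Solvable\\ Locally Convex Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-step solvable locally convex Lie algebra $\g$, the closed commutator
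algebra $E$ is a module over the abelian Lie algebra $W=\g/E$. Gl\"ockner and
Neeb ask whether the existence of a Lie group with Lie algebra $\g$ implies that
this module integrates to a smooth action of $(W,+)$, and whether the converse
holds. We answer both questions in the negative. The first implication fails for
a nuclear Fr\'echet--Lie algebra, and the second one for a normed Lie algebra
with $\dim W=3$. We also prove each implication under additional hypotheses.
\end{abstract}

\section{Introduction}

This paper is about Lie's third theorem for Lie groups modelled on locally
convex spaces. A locally convex Lie algebra is called \emph{integrable} if it is
the Lie algebra of such a group. Van Est and Korthagen \cite{EK} discovered that
even a Banach--Lie algebra need not be integrable. Their obstruction is of a
topological nature, and it disappears in the solvable case: all solvable
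Banach--Lie algebras are integrable (\cite{GN}, Theorem~15.5.35). In the general
framework of Milnor \cite{Mi} there is a further difficulty, because a linear
differential equation in a locally convex space may have no solution. It is
already visible for the Lie algebras $E\rtimes_D\R$ defined by a single
continuous operator $D$ on $E$. Such a Lie algebra is integrable precisely when
$D$ generates a smooth action of $\R$ (\cite{GN}, Theorem~15.6.14). A survey of
the integrability problem can be found in \cite{Ne2}, Section~VI.

The next class to be examined consists of the two-step solvable Lie algebras,
that is, those $\g$ for which $E=\overline{[\g,\g]}$ is abelian. The bracket
turns $E$ into a module over the abelian Lie algebra $W=\g/E$, and one may hope
that the criterion for $E\rtimes_D\R$ persists. Its two directions are posed as
Problem~15.6.23 in the book \cite{GN} of Gl\"ockner and Neeb:
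\begin{enumerate}
\item If $\g$ is integrable, does the $W$-module $E$ integrate to a smooth action
of the Lie group $(W,+)$?
\item If the $W$-module $E$ integrates to a smooth action of $(W,+)$, is $\g$
integrable?
\end{enumerate}

Let us recall what is known. It is pointed out in \cite{GN} that the first
question has a positive answer when $W$ is finite-dimensional. In the other
direction, Gl\"ockner \cite{Gl} found an incomplete algebra whose unit group is
a Lie group without exponential function. The $ax+b$-groups over algebras of
this kind are natural candidates for a negative answer, but they cannot give one
with a complete Lie algebra, because complete continuous inverse algebras have a
holomorphic functional calculus \cite{Gl}. As for the second question, the
integration of abelian extensions by the method of van Est \cite{vE}, in the
form given by Neeb \cite{Ne1}, yields a positive answer when $E$ is sufficiently
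complete and $\g\to W$ has a continuous linear section.

We show that the answer to both questions is negative. For the first one, the
counterexample is a nuclear Fr\'echet--Lie algebra. It is the Lie algebra of an
$ax+b$-group over an algebra of sequences whose unit group is not open. The point
is to use $\frac12(a-a^{-1})$, rather than $a$ or $\log a$, as the coordinate of
a positive unit $a$. In this coordinate the group law has polynomial growth,
while the one-parameter subgroups grow exponentially. For the second question,
the counterexample is a normed Lie algebra with $\dim W=3$. There the module
integrates, but the resulting operators do not extend to automorphisms of $\g$
as they would in a Lie group.

The paper is arranged in the following way. Section~2 fixes the terminology and
collects some elementary facts on the adjoint action. Section~3 deals with the
first question. We prove that the module integrates if the group has a smooth
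exponential function, or if $W$ is a Banach space and $\g\to W$ has a continuous
linear section, and we then construct the Fr\'echet counterexample
(Theorem~\ref{thm.one}). Section~4 deals with the second question. We write down
a group law on $\g$ when $E$ is Mackey complete, under a hypothesis weaker than
the existence of a section, and we end with the normed counterexample
(Theorem~\ref{thm.two}). This last Lie algebra is incomplete, as it has to be
when $\dim W<\infty$. We do not decide whether the second question also has a
complete counterexample with $\dim W=\infty$.

\section{Preliminaries}

\subsubsection*{Smooth maps and Lie groups}
All locally convex spaces are real and Hausdorff. A map $f:U\to Y$, where $U$ is
open in $X$, is \emph{smooth} if it is continuous and all its iterated
directional derivatives $d^kf:U\times X^k\to Y$ exist and are continuous.
Manifolds and Lie groups are understood in the corresponding sense. Our
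references for the following standard facts are \cite{GN}, \cite{Mi} and
\cite{Ne2}.

Between Banach spaces this is the usual notion of smoothness. A smooth curve
with vanishing derivative is constant. A space $Y$ is \emph{Mackey complete} if
every smooth curve in $Y$ has an integral over $[0,1]$. In that case
$u\mapsto\int_0^1F(t,u)\,dt$ is smooth for every smooth $F:\R\times U\to Y$.

Let $G$ be a Lie group with Lie algebra $\g$. Choose a chart which sends $1$ to
$0\in\g$ and has the identity as its differential at $1$, and write $*$ for the
multiplication in this chart. Then
\begin{equation}\label{eq.bracket}
[x,y]=b(x,y)-b(y,x)\,,\qquad\text{where}\quad
b(x,y)=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}(sx)*(ty)\,.
\end{equation}
The adjoint action $G\times\g\to\g$ is smooth. For a smooth map $\gamma$ with
values in $G$, we denote by $\delta\gamma=d\gamma\cdot\gamma^{-1}$ its right
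logarithmic derivative. This is a $\g$-valued $1$-form satisfying the
Maurer--Cartan equation. When $\gamma$ is a curve, we have
\begin{equation}\label{eq.Ad}
\frac{d}{dt}\Ad(\gamma(t))x=[\delta\gamma(t),\Ad(\gamma(t))x]\,.
\end{equation}
An \emph{exponential function} of $G$ is a map $\exp:\g\to G$ such that, for all
$x\in\g$, the curve $t\mapsto\exp(tx)$ is a smooth one-parameter subgroup with
initial velocity $x$.

\subsubsection*{Two-step solvable Lie algebras}
From now on, $\g$ is a locally convex Lie algebra, with jointly continuous
bracket, such that $E=\overline{[\g,\g]}$ is abelian. We write
$\pi:\g\to W=\g/E$ for the quotient map, $\bar x=\pi(x)$, and
$$\bar x\cdot e=[x,e]\qquad\text{for } x\in\g\,,\ e\in E\,.$$
In both of our counterexamples $[\g,\g]$ is already closed.

\begin{definition}
We say that \emph{the module $E$ integrates} if there is a representation $\rho$
of $(W,+)$ on $E$ such that $(w,e)\mapsto\rho(w)e$ is smooth and
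$\frac{d}{dt}\big|_{t=0}\,\rho(tw)e=w\cdot e$ for all $w\in W$ and $e\in E$.
\end{definition}

Such a representation satisfies
\begin{equation}\label{eq.ode}
\frac{d}{dt}\rho(tw)e=w\cdot\rho(tw)e=\rho(tw)(w\cdot e)\,.
\end{equation}
It is unique: if $\rho'$ is another one, Equation~\eqref{eq.ode} shows that the
curve $t\mapsto\rho(-tw)\rho'(tw)e$ is constant.

\begin{lemma}\label{lem.curve}
Let $G$ be a Lie group with Lie algebra $\g$, let $\gamma$ be a smooth curve in
$G$ with $\gamma(0)=1$, and put $\alpha_t=\Ad(\gamma(t))$. Then $\alpha_t(E)=E$
and, for all $x\in\g$, $w\in W$ and $e\in E$,
$$\alpha_t(x)-x\in E\,,\qquad \alpha_t(w\cdot e)=w\cdot\alpha_t(e)\,,\qquad
\frac{d}{dt}\alpha_t(e)=\pi(\delta\gamma(t))\cdot\alpha_t(e)\,.$$
\end{lemma}
\begin{proof}
Every topological automorphism of $\g$ preserves $E$. By
Equation~\eqref{eq.Ad}, the curve $\pi(\alpha_t(x))$ has derivative zero, which
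gives the first formula. The second follows from it, because
$\alpha_t[x,e]=[\alpha_t(x),\alpha_t(e)]=[x,\alpha_t(e)]$. The third is
Equation~\eqref{eq.Ad} for $x=e$.
\end{proof}

\section{From Lie groups to smooth actions}

We begin with two situations in which the first question has a positive answer.
The second of them contains the case $\dim W<\infty$ mentioned in \cite{GN}.

\begin{proposition}\label{prop.one}
Let $G$ be a Lie group with Lie algebra $\g$. The module $E$ integrates in each
of the following cases:
\begin{enumerate}
\item $G$ has a smooth exponential function.
\item $W$ is a Banach space and $\pi$ has a continuous linear section $\sigma$.
\end{enumerate}
In both cases, every $\rho(w)$ extends to an automorphism $\alpha$ of $\g$ such
that $\alpha(x)-x\in E$ for all $x\in\g$.
\end{proposition}
\begin{proof}
{\it Part 1.} Put $R(x)=\Ad(\exp x)|_E$. By Lemma~\ref{lem.curve}, these
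operators commute with the action of $W$, and
$\frac{d}{dt}R(tx)e=\bar x\cdot R(tx)e$. Hence the curve
$t\mapsto R(-ty)R(-tx)R(tx+ty)e$ is constant, so that $R(x+y)=R(x)R(y)$. Also,
$R(x)=\id$ for $x\in E$. So $R=\rho\circ\pi$ for a representation $\rho$ of
$(W,+)$.

The map $(w,e)\mapsto\rho(w)e$ becomes smooth after composition with the linear
quotient map $q=\pi\times\id$. Therefore its iterated directional derivatives
exist, and they become continuous after composition with a Cartesian power of
$q$. Such a power is open and surjective, so these derivatives are continuous.

{\it Part 2.} Let $\varphi:U\to G$ be the inverse of a chart, where
$U\subset\g$ is open and convex, $\varphi(0)=1$ and $d\varphi(0)=\id$. On
$\sigma^{-1}(U)$, consider the $W$-valued $1$-form
$\beta=\pi\circ\delta(\varphi\circ\sigma)$. Since $\pi$ vanishes on brackets,
the Maurer--Cartan equation says that $\beta$ is closed. By the Poincar\'e
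lemma, $\beta=dF$ for a smooth map $F$ with $F(0)=0$, and
$dF(0)=\pi\sigma=\id$. The inverse function theorem allows us to define
$s=\varphi\circ\sigma\circ F^{-1}$ on an open ball $B$ around $0$ in $W$. This
smooth map satisfies
$$s(0)=1\qquad\text{and}\qquad \pi\bigl((\delta s)_w(v)\bigr)=v
\quad\text{for all } w\in B\,,\ v\in W\,.$$

Put $R(w)=\Ad(s(w))|_E$. Both $R(w)e$ and $R(w)^{-1}e$ are smooth functions of
$(w,e)$, and by Equation~\eqref{eq.Ad} the derivative of $R(w)e$ in the
direction $v$ is $v\cdot R(w)e$. So, if $v$, $w$ and $v+w$ belong to $B$, the
curve $t\mapsto R(tv)^{-1}R(w+tv)e$ is constant on $[0,1]$. This gives
$$R(v+w)=R(v)R(w)=R(w)R(v)\,.$$
It follows that $\rho(w)=R(w/n)^n$ does not depend on the integer $n\geq1$ with
$w/n\in B$, and that $\rho$ is a representation. The action is smooth on every
$nB\times E$ and has the required derivative.

In both parts, $\rho(w)$ is the restriction of a product of automorphisms as in
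Lemma~\ref{lem.curve}. This proves the last statement.
\end{proof}

Thus a counterexample requires a Lie group without smooth exponential function,
which ties the first question to Milnor's problem on the regularity of Lie
groups \cite{Mi}. We work with the algebra of real sequences of subexponential
growth,
$$\cA=\bigl\{w=(w_n)_{n\geq1}\ \big|\ \|w\|_\eps:=\sup_n|w_n|\,e^{-\eps n}<\infty
\ \text{ for all }\eps>0\bigr\}\,.$$
The norms $\|\cdot\|_\eps$ make $\cA$ a Fr\'echet space. It is nuclear by the
Grothendieck--Pietsch criterion, since $\sum_n e^{-\eps n}<\infty$ for all
$\eps>0$. Pointwise multiplication is jointly continuous, because
$\|vw\|_{2\eps}\leq\|v\|_\eps\|w\|_\eps$, and the constant sequence $1$ is a
unit element. We regard an element of $\cA^d$ as a sequence in $\R^d$ and define
its norms by the same formula.

Call $\phi\in C^\infty(\R^d)$ \emph{slowly increasing} if $\phi$ and each of its
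partial derivatives of any order are bounded by polynomials. That such functions
operate on algebras defined by growth conditions is familiar from the theory of
generalized functions \cite{Co}. We need to know that they operate smoothly.

\begin{lemma}\label{lem.calculus}
If $\phi\in C^\infty(\R^d)$ is slowly increasing, then
$\phi_*(w)=(\phi(w_n))_n$ defines a smooth map $\phi_*:\cA^d\to\cA$. Its
derivative is $d\phi_*=(D\phi)_*$, where $D\phi(t,s)=\nabla\phi(t)\cdot s$.
\end{lemma}
\begin{proof}
By Taylor's formula, there are $C>0$ and an integer $m\geq1$ such that, for all
$s,t\in\R^d$,
\begin{align*}
|\phi(t)|&\leq C(1+|t|)^m\,,\\
|\phi(t+s)-\phi(t)|&\leq C(1+|t|+|s|)^m\,|s|\,,\\
|\phi(t+s)-\phi(t)-D\phi(t,s)|&\leq C(1+|t|+|s|)^m\,|s|^2\,.
\end{align*}
Let $\eps>0$ and $\eta=\eps/(m+2)$. For $w,h\in\cA^d$, substitute $t=w_n$ and
$s=h_n$, and multiply by $e^{-\eps n}=(e^{-\eta n})^{m+2}$. Using
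$e^{-\eta n}\leq1$, we get
\begin{align*}
\|\phi_*(w)\|_\eps&\leq C(1+\|w\|_\eta)^m\,,\\
\|\phi_*(w+h)-\phi_*(w)\|_\eps&\leq C(1+\|w\|_\eta+\|h\|_\eta)^m\,\|h\|_\eta\,,\\
\|\phi_*(w+h)-\phi_*(w)-(D\phi)_*(w,h)\|_\eps&\leq
C(1+\|w\|_\eta+\|h\|_\eta)^m\,\|h\|_\eta^2\,.
\end{align*}
The first two estimates show that $\phi_*$ takes values in $\cA$ and is
continuous. The same then holds for $(D\phi)_*$, because $D\phi$ is slowly
increasing on $\R^{2d}$. The third estimate, with $h$ replaced by $rh$ and
$r\to0$, shows that the directional derivatives of $\phi_*$ exist and that
$d\phi_*=(D\phi)_*$. Since this is again a map of the same form, smoothness
follows by induction.
\end{proof}

We can now answer the first question.

\begin{theorem}\label{thm.one}
Let $\g=\cA\times\cA$ be the nuclear Fr\'echet--Lie algebra with bracket
$$[(u,w),(u',w')]=(wu'-w'u,\,0)\,.$$
Then $\g$ is two-step solvable and integrable, but the module $E$ does not
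integrate.
\end{theorem}
\begin{proof}
Because $[(0,1),(u,0)]=(u,0)$, the commutator algebra is the closed abelian
ideal $E=\cA\times\{0\}$. So both $E$ and $W$ can be identified with $\cA$, and
$W$ acts on $E$ by multiplication.

We first construct the group. For real numbers $t$ and $t'$, put
\begin{align*}
t\oplus t'&=t\sqrt{1+t'^2}+t'\sqrt{1+t^2}=\sinh(\arsinh t+\arsinh t')\,,\\
\chi(t)&=t+\sqrt{1+t^2}=e^{\arsinh t}\,.
\end{align*}
The right-hand expressions show that $(\R,\oplus)$ is an abelian group with unit
$0$ and inversion $t\mapsto-t$, and that $\chi(t\oplus t')=\chi(t)\chi(t')$.
The middle expressions show that $\oplus$ and $\chi$ are slowly increasing.
Indeed, every derivative of $\sqrt{1+t^2}$ is a polynomial divided by a power of
$\sqrt{1+t^2}$. We apply both functions coordinatewise and define on
$G=\cA\times\cA$ the product
$$(u,w)(u',w')=(u+\chi(w)u',\ w\oplus w')\,.$$
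This is a group law with unit $(0,0)$ and with $(u,w)^{-1}=(-\chi(-w)u,-w)$. By
Lemma~\ref{lem.calculus}, both operations are well defined and smooth, so $G$ is
a Lie group. We have $\chi'(0)=1$, and the mixed second derivative of $\oplus$
vanishes at the origin. Hence the bilinear map of Equation~\eqref{eq.bracket} is
$b((u,w),(u',w'))=(wu',0)$, and the Lie algebra of $G$ is $\g$.

Suppose now that the module integrates to $\rho$. Take $w=(n)_{n\geq1}\in\cA$
and consider the smooth curve $c(t)=\rho(tw)1$ in $\cA$. By
Equation~\eqref{eq.ode}, its coordinates satisfy $c_n'=nc_n$ and $c_n(0)=1$, so
that $c_n(t)=e^{tn}$. But then $\|c(t)\|_\eps=\infty$ whenever $0<\eps<t$, which
is a contradiction.
\end{proof}

\begin{corollary}
The Lie algebra of Theorem~\ref{thm.one} is integrable, but no Lie group with
this Lie algebra has an exponential function.
\end{corollary}
\begin{proof}
Let $w=(n)_{n\geq1}$ and suppose that $\gamma$ is a smooth one-parameter
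subgroup with initial velocity $(0,w)$. By Lemma~\ref{lem.curve}, the curve
$\Ad(\gamma(t))(1,0)$ lies in $E=\cA$ and solves $c'=wc$, $c(0)=1$. We have just
seen that there is no such curve.
\end{proof}

\begin{remark}
Here $\g$ is a semi-direct product, so the word `Banach' in
Proposition~\ref{prop.one} cannot be replaced by `nuclear Fr\'echet'. Moreover,
integration fails in a generic direction. Indeed, if $c'=wc$, $c(0)=1$ has a
solution on $\R$, then $e^{w}$ and $e^{-w}$ belong to $\cA$, and so $w_n=o(n)$.
All such $w$ lie in the union of the closed sets
$\{w\mid |w_n|\leq kn\text{ for all }n\}$, $k\geq1$. These sets have empty
interior, as one sees by adding a small multiple of $(n^2)_n$.
\end{remark}

\section{From smooth actions to Lie groups}

We turn to the second question, and again start with a positive result. When
$\pi$ has a continuous linear section, one obtains a Lie group by integrating
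the corresponding Lie algebra cocycle over triangles, as in \cite{vE} and
\cite{Ne1}. We apply the same integration to the bracket itself, regarded as a
cocycle on the vector space $\g$, and then divide out the redundant variables.
In this way a section is no longer needed.

\begin{proposition}\label{prop.two}
Suppose that $E$ is Mackey complete and that the module $E$ integrates. Suppose
also that there is a continuous linear map $\tau:W\to\g$ such that
$[\tau(w),e]=w\cdot e$ for all $w\in W$ and $e\in E$. Then $\g$ is the Lie
algebra of a Lie group whose underlying manifold is $\g$.
\end{proposition}
\begin{proof}
Consider on the vector space $\g$ the $E$-valued $2$-form
$\Omega_p(x,y)=\rho(\bar p)[x,y]$. We have
$$d\Omega_p(x,y,z)=\rho(\bar p)\bigl([x,[y,z]]+[y,[z,x]]+[z,[x,y]]\bigr)=0\,.$$
The integral of $\Omega$ over the affine triangle with vertices $0$, $x$, $x+y$
is
$$f(x,y)=\int_0^1\!\int_0^s\rho(s\bar x+t\bar y)[x,y]\;dt\,ds\,.$$
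This defines a smooth map $f:\g\times\g\to E$, which vanishes when $x$ and $y$
are proportional. We apply Stokes' theorem, after composing with continuous
linear functionals, to the affine tetrahedron with vertices $0$, $x$, $x+y$,
$x+y+z$, and obtain
$$f(x,y)+f(x+y,z)=\rho(\bar x)f(y,z)+f(x,y+z)\,.$$
Hence $H=E\times\g$ is a Lie group for the product
$$(a,x)(a',y)=(a+\rho(\bar x)a'+f(x,y),\ x+y)\,,$$
with inversion $(a,x)\mapsto(-\rho(-\bar x)a,-x)$.

For $x\in\g$ and $e\in E$, put $\kappa(x)e=\int_0^1\rho(t\bar x)e\,dt$. Using
Equation~\eqref{eq.ode} and integrating by parts, we find
\begin{align}
f(x,e)&=\int_0^1 s\,\rho(s\bar x)(\bar x\cdot e)\,ds=\rho(\bar x)e-\kappa(x)e\,,\notag\\
-f(e,x)&=\int_0^1(1-t)\,\rho(t\bar x)(\bar x\cdot e)\,dt=\kappa(x)e-e\,.\label{eq.parts}
\end{align}
Consequently,
\begin{equation}\label{eq.cosets}
(a,x)(-e,e)=(-e,e)(a,x)=(a-\kappa(x)e,\ x+e)\,.
\end{equation}
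Since $\kappa(x)=\id$ for $x\in E$, this shows that $Z=\{(-e,e)\mid e\in E\}$ is
a central subgroup of $H$.

It remains to identify $H/Z$ with $\g$. Define smooth maps $\theta:\g\to E$ and
$P:H\to\g$ by
$$\theta(x)=\int_0^1(1-t)\,\rho(t\bar x)[\tau(\bar x),x]\,dt\,,\qquad
P(a,x)=x+a+\theta(x)\,.$$
The hypothesis on $\tau$ and Equation~\eqref{eq.parts} give
$\theta(x+e)=\theta(x)+\kappa(x)e-e$. So $P(a',x')=P(a,x)$ holds if and only if
$x'=x+e$ and $a'=a-\kappa(x)e$ for some $e\in E$. By
Equation~\eqref{eq.cosets}, the fibres of $P$ are exactly the cosets of $Z$.
Furthermore, $x\mapsto(-\theta(x),x)$ is a smooth section of $P$. The group
structure of $H/Z$ therefore becomes a group structure on $\g$ with unit $0$ and
with smooth multiplication and inversion. Explicitly,
$$x*y=x+y+f(x,y)+\theta(x+y)-\theta(x)-\rho(\bar x)\theta(y)\,.$$
Because $\theta(0)=0$ and $d\theta(0)=0$, the bilinear map of
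Equation~\eqref{eq.bracket} is $b(x,y)=\frac12[x,y]+d^2\theta(0)(x,y)$. The last
term is symmetric, so the Lie algebra of $(\g,*)$ is $\g$.
\end{proof}

\begin{remark}\label{rem.tau}
Any continuous linear section of $\pi$ can serve as $\tau$. More generally, let
$W_0=\{w\in W\mid w\cdot E=0\}$. It suffices that the quotient map
$\g\to W/W_0$ has a continuous linear section, and this is automatic when
$W/W_0$ is finite-dimensional.
\end{remark}

In the proof above, completeness supplies the integrals along the orbits of
$\rho$. The last statement of Proposition~\ref{prop.one} shows that some such
elements of $E$ are forced by the existence of any Lie group with Lie algebra
$\g$. To answer the second question, we take a module which is invariant under
$\rho$ but too small to contain them.

Let $\cP$ be the space of functions on the square $[-1,1]^2$ of the form
\begin{equation}\label{eq.exppol}
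h(\xi,\eta)=\sum_{(s,t)\in\R^2}p_{s,t}(\xi,\eta)\,e^{s\xi+t\eta}\,,
\end{equation}
where the $p_{s,t}$ are real polynomials and only finitely many of them are
non-zero. These functions are analytic, and distinct exponentials are linearly
independent over the polynomials. Hence the $p_{s,t}$ are determined by $h$.

Let $E$ be the space of finitely supported sequences $(h_0,h_1,\ldots)$ in
$\cP$, with the norm $\sum_k\|h_k\|_\infty$. We denote by $\xi$ and $\eta$ also
the operators which multiply every entry by these functions, and we put
$$S(h_0,h_1,h_2,\ldots)=(h_1,h_2,\ldots)\,,\qquad e_0=(1,0,0,\ldots)\,.$$
The three operators $\xi$, $\eta$ and $S$ are bounded and commute with each
other. Moreover, $S$ is surjective and $Se_0=0$.

\begin{theorem}\label{thm.two}
On the normed space $\g=E\oplus\R X\oplus\R Y\oplus\R Z$, define a bracket by
\begin{align*}
&[X,e]=\xi e\,,\quad [Y,e]=\eta e\,,\quad [Z,e]=Se\,,\quad [e,e']=0
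\qquad(e,e'\in E)\,,\\
&[X,Y]=e_0\,,\quad [X,Z]=[Y,Z]=0\,.
\end{align*}
Then $\g$ is a two-step solvable normed Lie algebra with $[\g,\g]=E$. The module
$E$ integrates, but $\g$ is not integrable.
\end{theorem}
\begin{proof}
The bracket is continuous. The Jacobi identity is trivial for triples containing
at least two elements of $E$. For triples containing exactly one, it says that
$\xi$, $\eta$ and $S$ commute, and for the triple $X,Y,Z$ it says that
$Se_0=0$. Since $S$ is surjective, $[\g,\g]=E$, and this is a closed abelian
ideal. So $W$ has the basis $\bar X,\bar Y,\bar Z$.

On the Banach space completion of $E$, the formula
$$\rho(s\bar X+t\bar Y+r\bar Z)=e^{s\xi+t\eta}\,e^{rS}$$
defines a smooth action of $W$, because it is the exponential of a linear family
of commuting bounded operators. Multiplication by $e^{s\xi+t\eta}$ preserves
$\cP$, and the series $e^{rS}e$ terminates for every $e\in E$. Hence $\rho$
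leaves $E$ invariant. All iterated directional derivatives of
$(w,e)\mapsto\rho(w)e$ on $W\times E$ are sums of terms obtained by applying
$\rho(w)$ and a polynomial in $\xi,\eta,S$ to an element of $E$. So they take
their values in $E$, and the action on $E$ is smooth. Thus the module
integrates.

Suppose that $\g$ is integrable. Since $\dim W=3$, the second case of
Proposition~\ref{prop.one} applies, and by uniqueness the action obtained there
is $\rho$. So there is an automorphism $\alpha$ of $\g$ such that
$$\alpha|_E=\rho(\bar X)\,,\qquad \alpha(X)=X+u\,,\qquad\alpha(Y)=Y+v$$
for certain $u,v\in E$. Applying $\alpha$ to the relation $[X,Y]=e_0$, we get
$$e^{\xi}e_0=[X+u,Y+v]=e_0+\xi v-\eta u\,.$$
The entries with index $0$ give the following equality in $\cP$:
\begin{equation}\label{eq.impossible}
e^{\xi}-1=\xi v_0-\eta u_0\,.
\end{equation}
In the notation of Equation~\eqref{eq.exppol}, let $\ell$ be the linear
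functional on $\cP$ given by $\ell(h)=p_{0,0}(0,0)$. It vanishes on
$\xi\cP+\eta\cP$, whereas $\ell(e^\xi-1)=-1$. This contradicts
Equation~\eqref{eq.impossible}.
\end{proof}

\begin{remark}
The generator $Z$ and the shift $S$ serve only to make $[\g,\g]$ closed. If we
omit them and take $E=\cP$, then $[\g,\g]$ contains the polynomials and is dense
in $E$, and the same proof gives a counterexample with $\dim W=2$. This
dimension is minimal, because for $\dim W\leq1$ the group $E\rtimes_\rho W$ has
Lie algebra $\g$. By Proposition~\ref{prop.two} and Remark~\ref{rem.tau}, there
is no Mackey complete counterexample in which $W$ acts through a
finite-dimensional quotient, or in which $\pi$ has a continuous linear section.
\end{remark}

\end{document}
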